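\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}

\title{Characterisation of the Discrete Painlev\'e Systems\\ by the Growth of a Single Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the algebraic entropy of a non-autonomous birational system of two difference equations is detected by any one solution that outgrows the coefficients and satisfies no first-order equation. The entropy bounds the exponential growth rate of a meromorphic solution from below, determines the order of a solution of a $q$-difference system, and equals the exponential growth rate of the heights of a solution in algebraic numbers. Consequently one such solution of finite order, of order zero, or of polynomial height growth, respectively, forces the system to be linearisable or to live on one of Sakai's surfaces. This establishes the integrability criteria of Ablowitz, Halburd and Herbst and of Halburd for all birational systems of second order. As an application we recover the $E_6^{(1)}$ $q$-Painlev\'e system from the existence of a single solution.

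\smallskip
\noindent\emph{Key words:} discrete Painlev\'e equations; algebraic entropy; Nevanlinna theory; heights; rational surfaces

\noindent\emph{Mathematics Subject Classification:} 39A45; 39A13; 34M55; 30D35; 37P30; 14E07
\end{abstract}

\section{Background and motivation}

Sakai \cite{Sa01} classified the discrete Painlev\'e equations by means of rational surfaces, and isomonodromic Lax pairs are now known throughout his scheme \cite{Ra}. A representative case is the $E_6^{(1)}$ $q$-Painlev\'e system
\begin{gather}
(g\check f-1)(gf-1)=t^2\frac{\prod_{j=1}^4(b_jg-1)}{(g-b_6t)(g-b_6^{-1}t)},\label{E6a}\\
(f\hat g-1)(fg-1)=qt^2\frac{\prod_{j=1}^4(f-b_j)}{(f-b_5qt)(f-b_5^{-1}t)},\label{E6b}
\end{gather}
where $\hat g=g(qt)$, $\check f=f(q^{-1}t)$ and $b_1b_2b_3b_4=1$. Witte and Ormerod \cite{WO} derived it, with a Lax pair, from a deformation of the big $q$-Jacobi weight, and matched their pair with those of Sakai \cite{Sa06} and Yamada \cite{Ya}. Such constructions begin with a surface or a linear problem and end with an equation. Painlev\'e proceeded differently: he imposed a property on the solutions and found the equations that have it. It is a basic question which property of the solutions singles out the discrete equations.

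Two answers have been proposed. Ablowitz, Halburd and Herbst \cite{AHH} suggested the existence of meromorphic solutions of finite order. Halburd \cite{Ha05} suggested that the logarithmic heights of solutions in a number field should grow polynomially. For first-order equations the analytic criterion goes back to Yanagihara \cite{Yan}. In second order Halburd and Korhonen \cite{HK} proved that \emph{one} admissible solution of finite order suffices to pick out the Painlev\'e equations among those of the form $u(z+1)+u(z-1)=R(z,u)$. Ronkainen \cite{Ro} treated some further forms, and Al-Ghassani and Halburd \cite{AH} proved an arithmetic counterpart for a family containing the discrete second Painlev\'e equation. These proofs follow the singularities of a given family case by case. To our knowledge no such theorem has been available for a general non-autonomous equation of second order.

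In this work we prove it for every birational system. Let $\log\lambda$ be the algebraic entropy \cite{BV}. Let $w$ be a solution that outgrows the coefficients and satisfies no first-order equation. With $T$ the Nevanlinna characteristic and $h$ the logarithmic height, we show that
\begin{equation}\label{summary}
\liminf_{r\to\infty}\frac{\log T(r,w)}{r}\ge\log\lambda,\qquad
\lim_{r\to\infty}\frac{\log T(r,w)}{\log r}=\frac{\log\lambda}{|\log|q||},\qquad
\lim_{n\to\infty}\frac{\log^+h(w_n)}{n}=\log\lambda
\end{equation}
for difference systems, for $q$-difference systems, and for solutions in algebraic numbers, respectively. The last formula holds on additive, multiplicative and elliptic lattices alike. It follows that a single solution of slow growth forces the system to be linearisable or of Sakai type (Theorem~\ref{main}). We assume neither singularity confinement nor any particular shape of the equation.

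Our method rests on an inequality between divisor classes due to Xie \cite{Xie}, who used it to prove the Kawaguchi--Silverman conjecture \cite{KS} for autonomous birational maps of surfaces. It holds unchanged when the iteration also shifts the coefficients, and it then becomes an inequality between the sizes of three shifts of one solution. The passage from zero entropy to Sakai's surfaces adapts the arguments of Gizatullin \cite{Gi} and of Diller and Favre \cite{DF}. It was carried out by Mase \cite{Ma} for non-autonomous maps that are assumed to have a space of initial conditions. We include a proof without that assumption, but the main new results are the estimates \eqref{summary} and what they imply for single solutions.

Section~\ref{Theory} fixes the notation and supplies two lemmas. The estimates \eqref{summary} are proved in Section~\ref{Growth}. In Section~\ref{Sakai} we deduce the characterisation and apply it to \eqref{E6a}, \eqref{E6b}. Section~\ref{Reconcile} compares the results with earlier ones and shows what survives for non-invertible systems and in higher order.

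\section{Birational systems, divisor classes and heights}\label{Theory}

Let $k_0$ be a field of characteristic zero with an automorphism $\sigma\colon a\mapsto\hat a$. We study systems
\begin{equation}\label{system}
\hat x=P(x,y),\qquad \hat y=Q(x,y),\qquad P,Q\in k_0(x,y),
\end{equation}
for which $\Phi=(P,Q)$ is a birational map of $\PP^2$. Every scalar equation of second order that can be solved rationally in both directions is of this kind. Let $\phi$ be the automorphism of $k_0(x,y)$ that extends $\sigma$ and sends $x,y$ to $P,Q$. For $n\in\Z$ the birational map $\Phi_n=[1:\phi^nx:\phi^ny]$ carries a solution to its $n$th shift. Its degree $d_n$ satisfies $d_{m+n}\le d_md_n$. Also $d_{-n}=d_n$, because a plane birational map and its inverse have the same degree. We put
\[
\lambda=\lim_{n\to\infty}d_n^{1/n}\ge1 .
\]

Extend $\sigma$ to an algebraic closure $k$ of $k_0$, and $\phi$ to $L=k(x,y)$. A \emph{model} is a smooth projective surface over $k$ with function field $L$. We regard it as a set of local subrings of $L$. Although $\phi$ is not $k$-linear, it carries a model $X$ to a model $\phi X$, and it preserves intersection numbers, effective divisors and canonical classes. Let $\mathcal C$ be the direct limit of the spaces $\Pic(X)\otimes\R$ under pull-back, with its intersection form; see \cite{BFJ,Ca}. Then $\phi$ is an isometry of $\mathcal C$. If $H$ is the class of a line in $\PP^2$, then $H_n=\phi^nH=\Phi_n^*H$ is nef and big, and
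\[
H_m\cdot H_n=d_{n-m}.
\]
The first lemma is the two-dimensional case of the recursive inequalities of \cite{Xie}.

\begin{lemma}\label{big}
For $m\ge1$ put $c_m=d_{2m}/(2d_m)$. Then the class $H_m+H_{-m}-c_mH$ is big. If $1<\mu<\lambda$, then $c_m>3\mu^m$ for some $m$.
\end{lemma}

\begin{proof}
The square of the class is $2+2d_{2m}-4c_md_m+c_m^2=2+c_m^2>0$. Its product with $H$ is $2d_m-c_m$, which is positive because $d_{2m}\le d_m^2$. By Riemann--Roch it is big. If $c_m\le3\mu^m$ for all $m$, then $d_{2m}\le6\mu^md_m$. Hence $d_{2^j}\le6^j\mu^{2^j}d_1$ and $\lambda\le\mu$.
\end{proof}

We measure the size of a point $a=[a_0:\dots:a_N]$ in two ways; see \cite{Ru}. If the $a_i$ are algebraic numbers, $h(a)$ is the absolute logarithmic Weil height. If they are meromorphic in $\C$, we use the characteristic
\[
T(r,a)=\frac1{2\pi}\int_0^{2\pi}\log\max_i|a_i(re^{i\vartheta})|\,d\vartheta+\sum_{|z|<r}\max_i(-\ord_za_i)\log\frac r{|z|},
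\]
with the weight $\log r$ at $z=0$. Both are additive under Segre products. For a single function or number $a$ we use the point $[1:a]$. Up to $O(1)$ we have $T(r,a)=\int_1^rA(\rho)\,d\rho/\rho$, where $A(\rho)$ is the Fubini--Study area of the image of the disc $|z|<\rho$, and we use this increasing version of $T$. A disc of radius $\rho$ centred at $j$ lies in the disc $|z|<\rho+|j|$, so
\begin{equation}\label{shift}
T\big(r,a(\cdot+j)\big)\le(1+o(1))\,T(r+|j|,a)+O(1).
\end{equation}
For functions meromorphic only near $\infty$, the sum is restricted to $R_0\le|z|<r$. Jensen's formula and the area formula then hold up to $O(\log r)$. In this case $T(r,a(q\,\cdot))=T(|q|r,a)+O(\log r)$, and $T(r,a)/\log r\to\infty$ if some ratio $a_i/a_j$ has an essential singularity at $\infty$.

The second lemma is Weil's comparison of heights, with the dependence on the coefficients made explicit.

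\begin{lemma}\label{compare}
Let $V$ be an integral projective variety over a field $k_1$. Let $\alpha=(\alpha_i)$ and $\beta=(\beta_j)$ be tuples of rational functions on $V$, and let $c>0$ be rational. Assume that $\alpha^*\OO(1)-c\,\beta^*\OO(1)$ is big on a normal projective model of $V$ on which $\alpha$ and $\beta$ are morphisms. Then there are a dense open set $V^\circ\subset V$ and a finite set $S\subset k_1$ with the following properties.
\begin{enumerate}
\item[(i)] If $k_1$ consists of meromorphic functions and $w$ is a meromorphic point of $V^\circ$, then
\[
c\,T(r,\beta(w))\le T(r,\alpha(w))+\sum_{a\in S}T(r,a)+O(1).
\]
For functions meromorphic near $\infty$ the last term is $O(\log r)$.
\item[(ii)] If $k_1$ is the function field of a curve $B$ over $\Qb$, then for all but finitely many $t\in B(\Qb)$ and all algebraic points $w$ of the fibre of $V^\circ$ over $t$,
\[
c\,h(\beta(w))\le h(\alpha(w))+\sum_{a\in S}h(a(t))+O(1).
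\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose positive integers $p$ and $p'=cp$ such that $\alpha^*\OO(p)\otimes\beta^*\OO(-p')$ has a non-zero section. We write this section as a rational function $s$. Each $u=s\beta_j^{p'}$ is a section of $\alpha^*\OO(p)$. The section ring of $\alpha^*\OO(1)$ is finite over the graded subring generated by the $\alpha_i$. Hence
\[
u^l+F_1u^{l-1}+\dots+F_l=0,
\]
where $F_i$ is a form of degree $ip$ in $\alpha$ with coefficients in $k_1$. Let $S$ contain these coefficients for all $j$. Let $V^\circ$ be an open set on which $s$ and the non-zero entries of $\alpha$ and $\beta$ are units. At a point of $V^\circ$, and for any absolute value, the usual bound for the roots of a monic polynomial gives
\[
\log|s|+p'\log\max_j|\beta_j|\le p\log\max_i|\alpha_i|+\sum_{a\in S}\log^+|a|+\kappa .
\]
Here $\kappa$ is a fixed constant, which can be taken to be zero in the non-archimedean case. In case (ii) we sum over the places of a number field. In case (i) we integrate over $|z|=r$ and add the same inequalities for the valuations $\ord_z$, with the weights $\log(r/|z|)$. The product formula, or Jensen's formula, removes $s$. It remains to divide by $p$.
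\end{proof}

Bigness does not depend on the ground field. We may therefore apply Lemma~\ref{compare} to the class in Lemma~\ref{big} over any field of definition of $\Phi_m$ and $\Phi_{-m}$, taking for $\alpha$ their Segre product and for $\beta$ the identity.

\section{Growth of a single solution}\label{Growth}

\subsection{Meromorphic solutions}

Let $\sigma$ be the shift $z\mapsto z+1$, and let the coefficients of $P$ and $Q$ be meromorphic in $\C$. Let $k_0$ be the field generated over $\C$ by these coefficients and their shifts. A non-constant meromorphic solution $w=[1:x(z):y(z)]$ is \emph{admissible} if every coefficient $a$ of $P$ and $Q$ satisfies $T(r,a)=o(T(r,w))$ as $r\to\infty$ outside a set $E$ of density zero. Sets of finite logarithmic measure have density zero, so this includes the notion used in \cite{HK}. If the coefficients are rational, every transcendental solution is admissible. We say that $w$ \emph{satisfies a first-order equation} if $x$ and $y$ are algebraically dependent over $k_0$. For a scalar equation, where $(x,y)=(u(z-1),u(z))$, this has its usual meaning.

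\begin{theorem}\label{additive}
Let $w$ be an admissible meromorphic solution of \eqref{system} that satisfies no first-order equation. Then
\[
\liminf_{r\to\infty}\frac{\log T(r,w)}r\ge\log\lambda .
\]
\end{theorem}

\begin{proof}
We may assume that $\lambda>1$. Write $T(r)=T(r,w)$. Take $1<\mu<\lambda$ and $m$ with $c_m>3\mu^m$. The maps $\Phi_{\pm m}$ are defined over the field $k_1$ generated by the shifts $a(z+j)$, $|j|\le m$, of the coefficients. By \eqref{shift}, every element of $k_1$ has characteristic $o(T(r+m))$ for $r+m\notin E$. Since $x$ and $y$ are algebraically independent, $w$ lies in every dense open subset of $\PP^2_{k_1}$, and $\Phi_{\pm m}(w)=w(\cdot\pm m)$. Lemmas~\ref{big} and~\ref{compare} and the estimate \eqref{shift} give
\[
c_mT(r)\le(2+o(1))\,T(r+m),\qquad r+m\notin E .
\]
Thus $\log T(r+m)-\log T(r)$ is at least $m\log\mu$ outside a set of density zero, and it is non-negative everywhere. Its integral over $[r_0,R]$ is at most $m\log T(R+m)+O(1)$. Hence $\log T(R+m)\ge(R-o(R))\log\mu$. Now let $\mu\to\lambda$.
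\end{proof}

\begin{remark}
The bound is attained. The system $\hat x=x^2y$, $\hat y=xy$ has $\lambda=(3+\sqrt5)/2$ and the solution $x=\exp(\lambda^z)$, $y=\exp((\lambda-2)\lambda^z)$.
\end{remark}

Next let $k_0=\C(z)$, and let $\sigma$ be the shift $z\mapsto qz$ with $|q|\neq0,1$.

\begin{theorem}\label{multiplicative}
Let $w$ be a solution of \eqref{system} that is meromorphic in a punctured neighbourhood of $\infty$ and has an essential singularity at $\infty$. Assume that it satisfies no first-order equation. Then
\[
\lim_{r\to\infty}\frac{\log T(r,w)}{\log r}=\frac{\log\lambda}{|\log|q||}.
\]
\end{theorem}

\begin{proof}
Replacing $\phi$ by $\phi^{-1}$ if necessary, we assume that $|q|>1$. All error terms are now $O(\log r)=o(T(r))$. Since $\Phi_m$ is given by forms of degree $d_m$, we have $T(|q|^mr)\le(d_m+o(1))T(r)$. The upper limit is therefore at most $\log d_m/(m\log|q|)$ for every $m$. For $1<\mu<\lambda$ and $m$ with $c_m>3\mu^m$, the two lemmas give
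\[
c_mT(r)\le T(|q|^mr)+T(|q|^{-m}r)+O(\log r)\le(2+o(1))\,T(|q|^mr).
\]
Hence $T(|q|^mr)\ge\mu^mT(r)$ for all large $r$, and the lower limit is at least $\log\mu/\log|q|$.
\end{proof}

\subsection{Solutions in algebraic numbers}

Let $B$ be the additive group, the multiplicative group or an elliptic curve over $\Qb$, with the group law written additively. Let $k_0=\Qb(B)$, and let $\sigma$ be the translation by a point $\delta$ of infinite order. Put $t_n=t_0+n\delta$, and in the three cases put
\[
s_n=\log n,\qquad s_n=n,\qquad s_n=n^2 .
\]
Then $h(a(t_n))=O(s_n)$ for every $a\in k_0$. The system defines a birational map
\[
\Psi(t,w)=(t+\delta,\Phi(t,w))
\]
of $B\times\PP^2$. A \emph{regular solution} is a sequence $w_n\in\PP^2(\Qb)$, $n\ge n_0$, such that $\Psi$ is a local isomorphism at $(t_n,w_n)$ and maps this point to $(t_{n+1},w_{n+1})$. It is \emph{admissible} if $h(w_n)/s_n$ is unbounded. It \emph{satisfies a first-order equation} if the points $(t_n,w_n)$ are not Zariski dense in $B\times\PP^2$.

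\begin{theorem}\label{arithmetic}
Let $w_n$ be an admissible regular solution that satisfies no first-order equation. Then
\[
\lim_{n\to\infty}\frac{\log^+h(w_n)}n=\log\lambda .
\]
\end{theorem}

There is a difficulty here that has no analytic counterpart. A dense orbit might return infinitely often to the locus where Lemma~\ref{compare} gives no information, and its height might collapse at each return. We show that this cannot happen by studying the curves in that locus. We identify an irreducible curve in $\PP^2_{k_0}$ with its closure in $B\times\PP^2$.

\begin{lemma}\label{curves}
Under the assumptions of Theorem~\ref{arithmetic}, let $C$ be an irreducible curve over $k_0$ that contains a point $(t_n,w_n)$, and let $1<\mu<\lambda$. Then the curves $C_j=\Psi^j(C)$, $j\ge0$, are defined, and $\deg C_j>3\mu^j\deg C$ for some $j\ge1$.
\end{lemma}

\begin{proof}
The map $\Psi^j$ is a local isomorphism at a point of $C$. So it maps $C$ birationally onto a curve $C_j$, which contains $(t_{n+j},w_{n+j})$. The $C_j$ are distinct, for otherwise finitely many of them would contain the tail of the orbit.

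Take $\mu<\nu<\lambda$ and $m$ with $c_m>3\nu^m$. A multiple of $H_m+H_{-m}-c_mH$ is the class of an effective divisor. For large $j$ the strict transform of $C_j$ is not a component of this divisor. Intersecting with it gives
\[
\deg C_{j+m}+\deg C_{j-m}\ge c_m\deg C_j .
\]
The positive integers $e_i=\deg C_{im}$ cannot decrease strictly for ever, so $e_i\ge e_{i-1}$ for some large $i$. Then $e_{i+1}\ge(c_m-1)e_i\ge\nu^me_i$, and by induction this persists for all larger $i$. Since $\nu>\mu$, the claim follows.
\end{proof}

\begin{lemma}\label{jump}
Under the assumptions of Theorem~\ref{arithmetic}, let $1<\mu<\lambda$. There are constants $A$ and $M$ such that, whenever $n$ is large and $h(w_n)\ge As_n$,
\[
h(w_{n+j})\ge\mu^{|j|}h(w_n)\qquad\text{for some $j$ with }0<|j|\le M .
\]
\end{lemma}

\begin{proof}
Take $m$ with $c_m>3\mu^m$. By Lemmas~\ref{big} and~\ref{compare} there is a proper closed set $Z\subset\PP^2_{k_0}$ such that, for large $n$ with $(t_n,w_n)$ outside the closure of $Z$,
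\[
c_mh(w_n)\le h(w_{n+m})+h(w_{n-m})+O(s_n).
\]
If $A$ is large, one of $j=\pm m$ then serves.

The set $Z$ consists of finitely many curves and closed points. Let $C$ be one of these curves that meets the orbit, and take $j$ from Lemma~\ref{curves}. On the normalisation of $C$ the bundles $\Phi_j^*\OO(1)$ and $\OO(1)$ have degrees $\deg C_j$ and $\deg C$. Apply Lemma~\ref{compare} with $V=C$ and a rational number $c$ between $2\mu^j$ and $3\mu^j$. It gives
\[
2\mu^jh(w_n)\le h(w_{n+j})+O(s_n)
\]
for the points of the orbit on $C$, apart from those on the closures of finitely many closed points. If $A$ is large, this $j$ serves.

Finitely many closed points of $\PP^2_{k_0}$ remain. The affine coordinates of each satisfy monic equations over $k_0$. Points of the orbit on their closures therefore have $h(w_n)=O(s_n)$, and they are excluded by taking $A$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{arithmetic}]
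Write $\Phi_m$ by coprime forms of degree $d_m$ over $k_0$. Outside finitely many fibres their common zeros are the indeterminacy points of $\Psi^m$, which the orbit avoids. Hence for each $m\ge1$
\begin{equation}\label{upper}
h(w_{n+m})\le d_mh(w_n)+O(s_n).
\end{equation}
As $s_n$ grows polynomially, the upper limit is at most $(\log d_m)/m$ for every $m$, and so at most $\log\lambda$. This settles the case $\lambda=1$.

Now let $1<\mu<\lambda$. Choose $n_1$ such that Lemma~\ref{jump} holds for $n\ge n_1$, and such that $s_n\le s_{n+1}\le\mu s_n$ for $n\ge n_1-M$. By admissibility there is an $n_2\ge n_1$ such that $h(w_{n_2})$ exceeds $As_{n_2}$ and also exceeds every $h(w_i)$ with $n_1-M\le i<n_1$. Starting from $n_2$, move repeatedly from $n$ to the index $n+j$ given by Lemma~\ref{jump}.

At each move the height increases and the ratio $h(w_n)/s_n$ does not decrease. So the walk never drops below $n_1$, continues for ever, and visits no index twice. It therefore tends to $+\infty$ with steps of length at most $M$. At every visited index $i$ we have $h(w_i)\ge\mu^{i-n_2}h(w_{n_2})$. For each large $n$ some visited index lies in $[n,n+M]$, so \eqref{upper} gives $h(w_n)\ge c\mu^n$ with a constant $c>0$. Let $\mu\to\lambda$.
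\end{proof}

\section{Reduction to the Sakai scheme}\label{Sakai}

\subsection{An invariant divisor class}

For a model $X$, let $\mathcal B(X)$ be the set of points on $X$ or infinitely near to it, regarded as local subrings of $L$. Any two models have a common blow-up, so these sets differ by finitely many points. Each point $p$ has an exceptional class $E_p\in\mathcal C$, the total transform of the curve obtained by blowing it up.

\begin{proposition}\label{class}
Assume that $\lambda=1$. Then there is a nef class $\theta\in\mathcal C$ with $\phi\theta=\theta$ and $\theta\cdot H=1$. Moreover $d_n\le1+n^2(d_1-1)$ for all $n$.
\end{proposition}

\begin{proof}
For $0<\rho<1$ and $D\in\mathcal C$ put
\[
\gamma_\rho(D)=\frac{\sum_{n\in\Z}\rho^{|n|}H_n\cdot D}{\sum_{n\in\Z}\rho^{|n|}d_n}.
\]
The denominator converges because $\lambda=1$. Since $H$ is big, both classes $cH\pm D$ are effective for some $c$, and then $|H_n\cdot D|\le c\,d_n$. It follows that $|\gamma_\rho(D)|\le c$ and $|\gamma_\rho(\phi D)-\gamma_\rho(D)|\le c(\rho^{-1}-1)$. A limit along an ultrafilter as $\rho\to1$ is a $\phi$-invariant linear form $\gamma$ on $\mathcal C$. It is non-negative on effective classes, and $\gamma(H)=1$.

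On each model $X$ the form $\gamma$ is the product with a nef class $\gamma_X$. Put $m_p=\gamma(E_p)\ge0$, so that $m_{\phi p}=m_p$. Blowing up $p$ replaces $\gamma_X$ by $\gamma_X-m_pE_p$. Thus for every $D\in\mathcal C$
\begin{equation}\label{trace}
\gamma_X\cdot D=\gamma(D)+\sum_{p\in\mathcal B(X)}m_p\,E_p\cdot D,
\end{equation}
where the sum has finitely many non-zero terms. Nef classes have non-negative square, so $\sum_{p\in\mathcal B(\PP^2)}m_p^2\le1$. If $p'$ is infinitely near to $p$, then $E_p-E_{p'}$ is effective and $m_{p'}\le m_p$.

For $\varepsilon>0$ we may therefore blow up the finitely many $p\in\mathcal B(\PP^2)$ with $m_p\ge\varepsilon$. This gives a model $X$ with
\[
\mathcal B(X)=\{p\in\mathcal B(\PP^2):m_p<\varepsilon\},\qquad
\mathcal B(\phi X)=\{p\in\mathcal B(\phi\PP^2):m_p<\varepsilon\}.
\]
Take $\varepsilon$ smaller than every positive $m_p$ in the finite symmetric difference of $\mathcal B(\PP^2)$ and $\mathcal B(\phi\PP^2)$. The two displayed sets then differ only by points with $m_p=0$. By \eqref{trace} we have $\gamma_X=\gamma_{\phi X}=\phi\gamma_X$, and we take $\theta=\gamma_X$.

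By the Hodge index theorem, $\|D\|=(-D^2)^{1/2}$ is a seminorm on $\theta^\perp$. The classes $H_n-H_m$ lie in $\theta^\perp$, and $\|H_n-H_m\|^2=2(d_{n-m}-1)$. The triangle inequality gives the bound on $d_n$.
\end{proof}

\subsection{The characterisation}

\begin{definition}
The system \eqref{system} is \emph{linearisable} if, in suitable generators $u,v$ of $L$ over $k$, some iterate of $\phi$ is either a projective linear map or a cascade of two Riccati equations
\[
u\mapsto\frac{a_1u+a_2}{a_3u+a_4},\qquad v\mapsto\frac{A_1(u)v+A_2(u)}{A_3(u)v+A_4(u)},\qquad a_i\in k,\quad A_i\in k(u).
\]
It is \emph{of Sakai type} if there is a model $X=\phi X$ such that $-K_X$ is nef, $K_X^2=0$, and $\phi$ acts on $\Pic X$ with infinite order.
\end{definition}

In the second case $-K_X$ is effective by Riemann--Roch, and all its components are orthogonal to $K_X$. So $X$ is a generalised Halphen surface in the sense of \cite{Sa01}. The stabiliser of $K_X$ among the isometries of $\Pic X$ is an affine Weyl group of type $E_8^{(1)}$, so a power of $\phi$ acts as a non-zero translation. If some multiple of $-K_X$ moves, the system preserves a pencil of curves of genus one, as the QRT maps do. Otherwise it is a discrete Painlev\'e equation, in the general sense that allows any translation and special values of the parameters; see \cite{Ma,DFS}.

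\begin{proposition}\label{classify}
If $\lambda=1$, then \eqref{system} is linearisable or of Sakai type.
\end{proposition}

\begin{proof}
Let $X$ be a model of least Picard number on which the class $\theta$ of Proposition~\ref{class} is defined, and write $K=K_X$. No $(-1)$-curve on $X$ is orthogonal to $\theta$, since it could be contracted.

Suppose first that some irreducible curve $F\subset X$ has $\theta\cdot F=0$ and $K\cdot F<0$. It is not a $(-1)$-curve, so by adjunction and the Hodge index theorem $F^2=0$ and $F$ is proportional to $\theta$. Then $F$ is a fibre of a ruling $u\colon X\to\PP^1$, and $\phi$ fixes its class. Hence $\phi$ preserves $k(u)$. Since $L=k(u)(v)$ for some $v$, the system is a cascade of two Riccati equations.

We may now assume that every irreducible curve $F$ satisfies
\begin{equation}\label{minimal}
\theta\cdot F=0\quad\Longrightarrow\quad K\cdot F\ge0 .
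\end{equation}
The same then holds on $\phi X$. We claim that $\phi X=X$. Let $Y$ be the minimal resolution of the birational map $X\dashrightarrow\phi X$ given by the identity of $L$. If $Y\neq X$, it contains a $(-1)$-curve that is contracted in $X$ but maps onto a curve $F$ in $\phi X$. Then $\theta\cdot F=0$, because $\theta$ is defined on $X$. Also $K_{\phi X}\cdot F\le-1$, because $K_Y-K_{\phi X}$ is effective and exceptional over $\phi X$. This contradicts \eqref{minimal}. So $X\to\phi X$ is a morphism, and it is an isomorphism because the Picard numbers agree.

If $\phi$ has finite order $l$ on $\Pic X$, then $\phi^l$ fixes every $(-1)$-curve. By successive contractions it preserves a model that is $\PP^2$ or a Hirzebruch surface, and it acts trivially on the Picard group of that model. It is thus projective linear or preserves a ruling, and the system is linearisable.

Finally let the order be infinite. Then no invariant class has positive square, because the stabiliser of such a class is finite. Hence $\theta^2=0$, and every invariant class is orthogonal to $\theta$; in particular $K\cdot\theta=0$. The invariant subspace of $\Pic(X)\otimes\R$ is rational and its radical is $\R\theta$. We may therefore rescale $\theta$ to be integral. Now $\chi(K+\theta)=1$ and $h^2(K+\theta)=h^0(-\theta)=0$, so $K+\theta$ is the class of an effective divisor $D$. Since $\theta$ is nef and $\theta\cdot D=0$, each component of $D$ is orthogonal to $\theta$. By \eqref{minimal} we get $K^2=K\cdot D\ge0$. The Hodge index theorem now shows that $K$ is proportional to $\theta$. As $K$ is not nef on a rational surface, $-K$ is nef and $K^2=0$.
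\end{proof}

\begin{theorem}\label{main}
Assume that the birational system \eqref{system} has one solution that satisfies no first-order equation and is of one of the following kinds:
\begin{enumerate}
\item[(a)] an admissible meromorphic solution of a difference system with $\liminf_{r\to\infty}r^{-1}\log T(r,w)=0$, for instance one of finite order;
\item[(b)] a solution of a $q$-difference system as in Theorem~\ref{multiplicative}, of lower order zero;
\item[(c)] an admissible regular solution in algebraic numbers with $\liminf_{n\to\infty}n^{-1}\log^+h(w_n)=0$, for instance one whose heights grow polynomially.
\end{enumerate}
Then $d_n\le1+n^2(d_1-1)$ for all $n$, and the system is linearisable or of Sakai type.
\end{theorem}

\begin{proof}
Theorem~\ref{additive}, \ref{multiplicative} or \ref{arithmetic} gives $\lambda=1$. Now apply Propositions~\ref{class} and~\ref{classify}.
\end{proof}

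\begin{remark}
A single violation of the degree bound, such as $d_2>4d_1-3$, shows that $\lambda>1$. Every solution covered by Section~\ref{Growth} then grows rapidly. Conversely, suppose that the system is of Sakai type and that $X$ and its Picard group are defined over $k_0=\Qb(B)$. Along an orbit on $X$, the vector $\mathbf h_n$ of heights with respect to a basis of $\Pic X$ satisfies $\mathbf h_{n+1}=J\mathbf h_n+O(s_n)$, where the matrix $J$ gives the action of $\phi$. Since $\|J^n\|=O(n^2)$, the heights are $O(n^3s_n)$. So the polynomial growth observed in \cite{Ha05} does occur.
\end{remark}

\subsection{The $E_6^{(1)}$ system}

The invariant class also determines the coefficients of a given family with little calculation. We replace the time-dependent coefficients in \eqref{E6a}, \eqref{E6b} by arbitrary elements of $k_0$:
\begin{gather}
(g\check f-1)(gf-1)=\xi_1\xi_2\frac{\prod_{j=1}^4(b_jg-1)}{(g-\xi_1)(g-\xi_2)},\label{Ga}\\
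(f\hat g-1)(fg-1)=\eta_1\eta_2\frac{\prod_{j=1}^4(f-b_j)}{(f-\eta_1)(f-\eta_2)}.\label{Gb}
\end{gather}
Here $\check f=\phi^{-1}f$ and $\hat g=\phi g$. The counting in the next proof is close in spirit to the method of \cite{Ha17}.

\begin{proposition}\label{E6}
Let $b_1,\dots,b_4$ be distinct constants with product $1$. Assume that $\xi_i,\eta_i\neq0$, $\xi_1\neq\xi_2$, $\eta_1\neq\eta_2$, $b_j\xi_i\neq1$ and $\eta_i\neq b_j$ for all $i,j$. If \eqref{Ga}, \eqref{Gb} has one solution as in Theorem~\ref{main}, then $q=\eta_1\eta_2/(\xi_1\xi_2)$ satisfies
\[
\hat q=q,\qquad\{\hat\xi_1,\hat\xi_2\}=\{q\xi_1,q\xi_2\},\qquad\{\hat\eta_1,\hat\eta_2\}=\{q\eta_1,q\eta_2\}.
\]
Thus along each orbit of the shift the system is \eqref{E6a}, \eqref{E6b}, with $t^2=\xi_1\xi_2$.
\end{proposition}

\begin{proof}
Let $Y$, $Y'$ and $Y''=\phi Y'$ be the models $\PP^1\times\PP^1$ with coordinates $(f,g)$, $(\check f,g)$ and $(f,\hat g)$. On $Y$ consider the eight points
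\[
P_j=(b_j,b_j^{-1}),\qquad U_i=(\infty,\xi_i),\qquad V_i=(\eta_i,\infty).
\]
Primes denote the points with the same coordinates on $Y'$ and $Y''$. Write $H_f$ for the class of the pencil $f=\text{const}$, and similarly for the other coordinates.

With $\Pi=(g-\xi_1)(g-\xi_2)$, equation \eqref{Ga} reads
\[
\check f=\frac{\Pi f+N}{\Pi(gf-1)},\qquad gN=\xi_1\xi_2\prod_j(b_jg-1)-\Pi ,
\]
where $N$ is a cubic polynomial in $g$. The determinant of this M\"obius map in $f$ has six simple zeros. So $Y'$ is obtained from $Y$ by blowing up the $P_j$ and $U_i$ and contracting the six fibres of $g$ through them. This gives
\[
H_{\check f}=H_f+3H_g-\sum_jE_{P_j}-\sum_iE_{U_i},\qquad E_{P_j'}=H_g-E_{P_j},\qquad E_{U_i'}=H_g-E_{U_i}.
\]
The models $Y$ and $Y'$ agree near the line $g=\infty$, on which $f\check f=\xi_1\xi_2$. In the same way \eqref{Gb} gives
\[
H_{\hat g}=H_g+3H_f-\sum_jE_{P_j}-\sum_iE_{V_i},\qquad E_{P_j''}=H_f-E_{P_j},\qquad E_{V_i''}=H_f-E_{V_i}.
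\]
The models $Y$ and $Y''$ agree near the line $f=\infty$, on which $g\hat g=\eta_1\eta_2$.

Since $\lambda=1$, we have the class $\theta$ of Proposition~\ref{class}. Call $\theta\cdot E_p$ the multiplicity at $p$, and let $m_j,u_i,v_i$ be the multiplicities at $P_j,U_i,V_i$. From $\phi P_j'=P_j''$ we get $\theta\cdot H_f=\theta\cdot H_g$. Call this number $a$; it is positive because $H_f+H_g$ is big. By invariance $\theta\cdot H_{\check f}=\theta\cdot H_{\hat g}=a$, so
\[
\sum_jm_j+u_1+u_2=3a=\sum_jm_j+v_1+v_2 .
\]
The curves $fg=1$ and $\check fg=1$ give $\sum m_j\le2a$ and $\sum(a-m_j)\le2a$. Hence $\sum m_j=2a$ and $u_1+u_2=v_1+v_2=a$.

Let $p$ be any further point of $Y$. The image of $\theta$ on the blow-up of $Y$ in these nine points is nef. Its square is therefore non-negative, which gives
\[
2a^2\ge\sum m_j^2+\sum u_i^2+\sum v_i^2+(\theta\cdot E_p)^2\ge a^2+\tfrac12a^2+\tfrac12a^2+(\theta\cdot E_p)^2 .
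\]
Thus the multiplicity is $a/2$ at each of the eight points and zero at every other point of $Y$.

The point $\phi U_i'=(\infty,\hat\xi_i)$ of $Y''$ has multiplicity $a-u_i>0$. On $Y$ it has coordinates $(\infty,\eta_1\eta_2/\hat\xi_i)$, so it is $U_1$ or $U_2$. Likewise $\phi^{-1}V_i''$ has coordinates $(\xi_1\xi_2/\check\eta_i,\infty)$ on $Y$, so it is $V_1$ or $V_2$. The first statement says that $\{\hat\xi_i\}=\{q\xi_i\}$. It implies $\hat\xi_1\hat\xi_2=q\eta_1\eta_2$, so the shift of the second says that $\{\hat\eta_i\}=\{q\eta_i\}$. Together they give $\hat q=q$.
\end{proof}

Within this family, then, one solution of slow growth already forces the equation for which the Lax pair of \cite{WO} was constructed.

\section{Reconciliation with earlier criteria}\label{Reconcile}

\subsection{The theorems of Halburd, Korhonen and Al-Ghassani}

The equations treated in \cite{HK,Ro,AH} are birational, so Theorem~\ref{main} applies to them. Those works give more detail within their families. They list explicit normal forms, and in \cite{HK,AH} the exceptional first-order equation is shown to be a linear or Riccati equation. Our normal form is geometric, and we do not restrict the first-order equation. In return we need no assumption on the shape of the system, and we obtain the growth rates \eqref{summary} in the non-integrable case. Theorem~\ref{multiplicative} extends to second order the known formula for the order of a solution of a generalised Schr\"oder equation \cite{GHLRY}, with $\lambda$ in place of the degree.

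\subsection{The autonomous theorem of Xie}

When $\Phi$ does not depend on $t$, the limit in Theorem~\ref{arithmetic} is given by \cite{Xie}. No admissibility condition is needed there, because Northcott's theorem disposes of orbits of bounded height. In the non-autonomous case the corresponding orbits are those with $h(w_n)=O(s_n)$. Theorem~\ref{arithmetic} shows that for $\lambda>1$ a dense regular orbit has no growth rate between this one and $\lambda^{n-o(n)}$. We do not know whether such an orbit can have $h(w_n)=O(s_n)$.

\subsection{Non-invertible systems and higher order}

Beyond birational systems of second order we obtain only a necessary condition. Let $\Phi$ be a dominant rational self-map of $\PP^N$ with meromorphic coefficients. Define $\Phi_n$ and $H_n$ for $n\ge0$ as before, and put $\delta_p(n)=H_n^p\cdot H^{N-p}$.

We use two inequalities for nef classes on an $N$-dimensional projective variety. By Siu's criterion \cite[Theorem~2.2.15]{La}, $A-B$ is big if $A^N>NA^{N-1}\cdot B$. By \cite{Da}, for big $B$,
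\begin{equation}\label{dang}
B^N\,(A^p\cdot C_1\cdots C_{N-p})\le\kappa_N\,(A^p\cdot B^{N-p})\,(B^p\cdot C_1\cdots C_{N-p}),
\end{equation}
where $\kappa_N$ depends only on $N$. Taking $A=H_{m+n}$, $B=H_m$ and $C_i=H$ gives $\delta_p(m+n)\le\kappa_N\delta_p(m)\delta_p(n)$. So the limits $\lambda_p=\lim\delta_p(n)^{1/n}$ exist. By the Khovanskii--Teissier inequalities the ratios $\mu_p=\lambda_p/\lambda_{p-1}$ are non-increasing, and $\mu_1\ge1$. The intersection estimate in the next proof again follows \cite{Xie}.

\begin{proposition}
Assume that $w(z+1)=\Phi(z,w(z))$ has an admissible meromorphic solution whose $N$ components are algebraically independent over $k_0$, and that $\liminf_{r\to\infty}r^{-1}\log T(r,w)=0$. Then $\lambda_p=\lambda_{p-1}$ for some $p$.
\end{proposition}

\begin{proof}
Suppose not, and let $p$ be the last index with $\mu_p>1$. If $p=N$, Siu's criterion shows that $H_m-3H$ is big for large $m$. Lemma~\ref{compare} and \eqref{shift} then give $T(r+m)\ge2T(r)$ outside a set of density zero.

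If $p<N$, put $\tau=\mu_p\mu_{p+1}<\mu_p$ and $A=H_{2m}+\tau^mH$. By expanding and using \eqref{dang} with $B=H_m$, we find
\[
A^N\ge\tau^{m(N-p)}\delta_p(2m),\qquad
A^{N-1}\cdot H_m\le\kappa\sum_{i=0}^{N-1}\tau^{m(N-1-i)}\delta_i(m)\delta_{i+1}(m),
\]
with $\kappa$ independent of $m$. The numbers $\tau^{-i}\lambda_i\lambda_{i+1}$ are largest at $i=p$, so $A^N/(A^{N-1}\cdot H_m)\ge(\mu_p-o(1))^m$. Choose $\mu$ with $\max(1,\tau)<\mu<\mu_p$. Then $A-\mu^mH_m$ is big for large $m$. Apply Lemma~\ref{compare}, after replacing the coefficients by nearby rational numbers, and use \eqref{shift}. This gives
\[
\mu^mT(r-m)\le2(1+\tau^m)\,T(r+2m)
\]
outside a set of density zero. For large $m$ it implies $T(r+2m)\ge2T(r-m)$.

In both cases the integration in the proof of Theorem~\ref{additive} shows that $T$ grows exponentially, which is a contradiction.
\end{proof}

For $N=1$ this is the statement that the equation has degree one, as in \cite{Yan}. For $N=2$ it says that $\lambda_1$ equals the topological degree $\lambda_2$. If that degree is $1$ we are in the situation of Theorem~\ref{main}. The case $\lambda_1=\lambda_2>1$ remains open, since such maps need not preserve a fibration \cite{KPR}.

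\end{document}
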